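\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{standing}{Standing Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\Oi}{\Omega^\circ}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inter}{int}

\title{Convergence, Limit Cycles and Chaos in a\\ Networked Bivirus Epidemic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two competing SIS viruses on a network of $n$ populations. Ye, Anderson and Liu proved that, for generic parameters, almost every trajectory converges to an equilibrium. We study the trajectories that do not. First, for all parameters, their initial states lie on at most $3^n$ Lipschitz hypersurfaces. Second, for every $n\ge3$, there is an open set of parameters for which a limit cycle attracts a hypersurface, so the dimension in the first result is optimal. On another open set of parameters, the system has positive topological entropy and infinitely many periodic orbits. Thus bivirus systems can have nonattracting chaos, and they are not generically Morse--Smale. Three is the least number of nodes for chaos: with two nodes, every limit set is an equilibrium or a periodic orbit. If, in addition, each virus has the same recovery rate at both nodes, every trajectory converges.
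\end{abstract}

\section{Introduction}

A basic question about a deterministic epidemic model is whether the infection levels settle down. For a single Susceptible--Infected--Susceptible (SIS) virus on a strongly connected network, they always do \cite{LY}. The bivirus model \cite{Liu,SS,Santos} adds a second virus, with its own transmission network, that competes for the same susceptible individuals. It can have several stable equilibria, and the convergence question is harder.

The main general answer is due to Ye, Anderson and Liu \cite[Theorem~3.6]{YAL}. For generic parameters, their theorem gives finitely many equilibria and convergence from almost every initial state. It also asserts that each remaining trajectory lies on a nonattractive limit cycle. Doshi, Mallick and Eun \cite{Doshi} independently used monotonicity to obtain thresholds for exclusion and coexistence. Anderson and Ye \cite{AY} proved that the equilibria are generically hyperbolic. They noted that no bivirus system was known to have a limit cycle, and they obtained counting results under the unproved assumption that the system is Morse--Smale. Recent work on a controlled version of the model still treats limit cycles as hypothetical and chaos as excluded \cite{GYA}.

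Monotone systems theory does not decide these points. It gives almost everywhere convergence without finiteness of the equilibria \cite{EHS}, and it confines unstable behavior to countably many Lipschitz hypersurfaces \cite{Takac}. Smale's construction \cite{Smale} shows that the dynamics on such a hypersurface can be arbitrary, but the vector fields it produces are not of bivirus form. Our contributions are as follows.
\begin{enumerate}
\item For all parameters, the nonconvergent initial states lie on at most $3^n$ Lipschitz hypersurfaces, and there are at most $3^n$ nondegenerate equilibria. What is new relative to \cite{EHS,Takac} is that the number of hypersurfaces is finite and bounded in terms of $n$ alone.
\item For every $n\ge3$, limit cycles occur on an open set of parameters, and so do chaotic invariant sets. This disproves the last assertion of \cite[Theorem~3.6]{YAL} and shows that the Morse--Smale assumption of \cite{AY} is not generic.
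\item For $n=2$ and all parameters, every limit set is an equilibrium or a periodic orbit. With homogeneous recovery rates, the setting of \cite{SS,Santos}, every trajectory converges. Both statements fail for every $n\ge3$.
\end{enumerate}

Section~\ref{sec:prelim} introduces the model, Section~\ref{sec:main} states the results, and Section~\ref{sec:concl} concludes. The appendices contain the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For vectors, $x\ge y$ and $x\gg y$ denote entrywise weak and strict inequality. We write $\mathbf 1$ for the vector of ones, $e_j$ for the coordinate vectors, and $t^+=\max(t,0)$. The spectral radius and spectral abscissa of a matrix $M$ are $\rho(M)$ and $s(M)$. A matrix is Metzler if its off-diagonal entries are nonnegative. If it is also irreducible, then $s(M)$ is a simple eigenvalue with positive left and right eigenvectors, called Perron vectors.

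\subsection{The bivirus equations}
Let $n\ge2$, and let $x_i$ and $y_i$ be the fractions of population $i$ infected with virus~1 and virus~2. With $s_i=1-x_i-y_i$, the model is
\begin{equation}\label{eq:model}
\dot x_i=-\delta^1_ix_i+s_i(B^1x)_i,\qquad
\dot y_i=-\delta^2_iy_i+s_i(B^2y)_i,\qquad i=1,\dots,n.
\end{equation}
The parameters are the matrices $D^k=\diag(\delta^k_i)$ and $B^k=(\beta^k_{ij})$, $k=1,2$.

\begin{standing}
All $\delta_i^k$ are positive, and each $B^k$ is nonnegative and irreducible.
\end{standing}

The recovery rates are \emph{homogeneous} if $D^1=\delta^1I$ and $D^2=\delta^2I$ for scalars $\delta^1,\delta^2$. We write $z=(x,y)$ for the state, $\phi_t$ for the flow, $J(z)$ for the Jacobian and $\omega(z)$ for the omega-limit set. The state space is
\[
\Omega=\{(x,y):x\ge0,\ y\ge0,\ x+y\le\mathbf 1\}.
\]
Its interior is $\Oi$, and $\Delta$ is the subset on which $x\ne0$ and $y\ne0$. The set $\Omega$ is forward invariant, and $\phi_t(\Delta)\subset\Oi$ for $t>0$ \cite{Liu,YAL}.

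Put $\mathcal R^k=\rho((D^k)^{-1}B^k)$. If some $\mathcal R^k\le1$, every trajectory converges \cite{Liu}. Otherwise the invariant faces $y=0$ and $x=0$ contain equilibria $E_1=(\bar x,0)$ and $E_2=(0,\bar y)$, with $\bar x,\bar y\gg0$. Each is asymptotically stable within its face and attracts all nonzero states of that face \cite{LY}. Our object of study is
\[
\N=\{z\in\Omega:\phi_t(z)\text{ has no limit as }t\to\infty\}\subset\Delta .
\]

\subsection{Monotone systems theory}
Let $K=\{(x,y):x\ge0,\ y\le0\}$. We write $z\le_Kz'$, $z<_Kz'$ or $z\ll_Kz'$ when $z'-z$ lies in $K$, $K\setminus\{0\}$ or $\inter K$, respectively. A relation between sets means that it holds for every pair of their points. A set is \emph{unordered} if no two of its points are related by $<_K$.

After the sign of $y$ is reversed, $J$ is Metzler on $\Omega$ and irreducible on $\Oi$ \cite{YAL}. Thus $\phi_t$ preserves $\le_K$ on $\Omega$. It is also strongly monotone: for $z,z'\in\Delta$ and $t>0$, the relation $z<_Kz'$ implies $\phi_t(z)\ll_K\phi_t(z')$. We use two theorems of Hirsch \cite{Hirsch85}; see also \cite[Chapter~1]{Smith}.

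\begin{lemma}\label{lem:hirsch}
No two points of an omega-limit set are related by $\ll_K$. If $z<_Kz'$ and both forward orbits have compact closure in $\Oi$, then either $\omega(z)\ll_K\omega(z')$, or the two limit sets coincide and consist of equilibria.
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Convergence for arbitrary parameters}
We begin with two lemmas. The first deals with the boundary of $\Omega$, where strong monotonicity fails. The second takes the place of a genericity assumption.

\begin{lemma}\label{lem:limits}
If $z\in\N$, then $\omega(z)$ is an unordered subset of $\Oi$. If also $z'\in\Delta$ and $z<_Kz'$, then $\omega(z)\ll_K\omega(z')$. The same holds with both inequalities reversed.
\end{lemma}

\begin{lemma}\label{lem:bezout}
The zero set in $\mathbb C^{2n}$ of the vector field \eqref{eq:model} has at most $3^n$ irreducible components. In particular, there are at most $3^n$ equilibria with nonsingular Jacobian.
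\end{lemma}

For generic parameters, all equilibria in $\Omega$ are nondegenerate \cite{AY}, so there are at most $3^n$ of them. For special parameters there are continua of equilibria \cite{Liu,YAL}. The next result covers these parameters too.

\begin{theorem}\label{thm:all}
For all parameters, every totally ordered subset of $\N$ has at most $3^n$ elements. Consequently, with $\mathbf v=(\mathbf 1,-\mathbf 1)$,
\[
\N\subset\bigcup_{j=1}^{3^n}\{w+h_j(w)\mathbf v:\ w\perp\mathbf v\},
\]
where each $h_j$ is $1$-Lipschitz for the maximum norm.
\end{theorem}

Thus $\N$ is nowhere dense and has dimension at most $2n-1$. For $\varepsilon\le1$, its $\varepsilon$-neighborhood has volume at most $C_n\varepsilon$, where $C_n$ depends only on $n$.

\subsection{Limit cycles and chaos with three or more nodes}
We next show that $\N$ can have dimension $2n-1$ and can carry complicated dynamics.

\begin{theorem}\label{thm:chaos}
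Let $n\ge3$. Each of the following holds on a nonempty open set of parameters $(D^1,D^2,B^1,B^2)$ with entrywise positive $B^1$ and $B^2$.
\begin{enumerate}
\item There is a compact invariant set in $\Oi$ with positive topological entropy. It contains infinitely many periodic orbits, and uncountably many trajectories that approach neither an equilibrium nor a periodic orbit.
\item There is a hyperbolic periodic orbit in $\Oi$ whose stable manifold has dimension $2n-1$.
\end{enumerate}
The open set can be chosen to contain a system with $D^1=D^2=I$, in Item~1 if $n\ge4$ and in Item~2 for all $n\ge3$.
\end{theorem}

The mechanism is a long feedback loop. Virus~1 travels from node~1 through node~2 to node~3, where it suppresses virus~2. Virus~2 travels back to node~1, where it suppresses virus~1. The lag around this loop produces growing oscillations. In the three-node example for Item~1, virus~2 also breaks out briefly at node~2 whenever virus~1 falls below a threshold there. Each outbreak resets the oscillation, and the waiting times between outbreaks can follow any prescribed sequence of ``short'' and ``long''.

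By Theorem~\ref{thm:all}, these invariant sets attract no open set. Since a Morse--Smale system has finitely many periodic orbits, Item~1 shows that Morse--Smale systems are not dense among bivirus systems when $n\ge3$.

\subsection{Networks with two nodes}

\begin{theorem}\label{thm:two}
Let $n=2$.
\begin{enumerate}
\item For all parameters, every omega-limit set is a single equilibrium or a single periodic orbit.
\item If the recovery rates are homogeneous, every trajectory converges to an equilibrium.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:chaos}, this gives exact thresholds.

\begin{corollary}
For $n\ge2$, each of the following is equivalent to $n=2$.
\begin{enumerate}
\item In every $n$-node system, every trajectory approaches an equilibrium or a periodic orbit.
\item In every $n$-node system with homogeneous recovery rates, every trajectory converges.
\end{enumerate}
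The equivalences remain true if only generic systems are considered.
\end{corollary}

\section{Conclusions}\label{sec:concl}
For all parameters, nonconvergence in the bivirus model is confined to at most $3^n$ hypersurfaces. From three nodes on, it can be periodic or chaotic, and it then persists under small changes of the parameters. We have not decided whether a two-node system with heterogeneous recovery rates can have a periodic orbit, or whether a three-node system with homogeneous recovery rates can be chaotic. We also do not claim that the number $3^n$ is optimal.

\appendix
\section{Proofs of the convergence results}
When studying $\N$, we may assume $\mathcal R^1,\mathcal R^2>1$.

\subsection{Proof of Lemma~\ref{lem:limits}}
Let $z'\in\Delta$ be arbitrary. Let $w_k$ be a left Perron vector of $B^k-D^k$, and put $V=w_1^\top x+w_2^\top y$. Then $\dot V\ge cV-CV^2$ on $\Omega$ for some $c,C>0$, so $0\notin\omega(z')$.

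Comparison with the face $y=0$ gives $x\le\bar x$ on $\omega(z')$. At a point of $\omega(z')\cap\Oi$ with $x_i=\bar x_i$ we would have $\dot x_i<0$, contradicting backward invariance of $\omega(z')$. The same argument applies to $y$, so
\begin{equation}\label{eq:between}
E_2\ll_Kp\ll_KE_1\qquad\text{for all }p\in\omega(z')\cap\Oi .
\end{equation}
By invariance, each point of $\omega(z')$ lies in $\Oi$ or in one of the two faces. If $\omega(z')$ meets the face $y=0$, it contains $E_1$, and so it misses $\Oi$ by \eqref{eq:between} and Lemma~\ref{lem:hirsch}. Being connected and missing $0$, it is then a compact invariant subset of the basin of $E_1$ in that face. Hence it equals $\{E_1\}$. We conclude that $\omega(z')$ is $\{E_1\}$, $\{E_2\}$ or a subset of $\Oi$. In the last case it is unordered, by strong monotonicity and Lemma~\ref{lem:hirsch}. This proves the first claim.

Now let $z\in\N$ and $z<_Kz'$. If $\omega(z')=\{E_1\}$, we are done by \eqref{eq:between}. The case $\omega(z')=\{E_2\}$ contradicts monotonicity and \eqref{eq:between}. By Lemma~\ref{lem:hirsch}, applied from time $1$ on, it remains to exclude that $\omega(z)=\omega(z')=:\omega$ consists of equilibria. We follow the idea of Smith and Thieme \cite{ST}.

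The set $\omega$ is connected, unordered and not a point. At each $e\in\omega$, a limit of normalized secants is therefore a null vector of $J(e)$ outside $\pm\inter K$. Hence $s(J(e))>0$. By compactness and positivity of the left Perron vectors, there is $T$ with $|\exp(TJ(e))d|\ge3|d|$ for all $e\in\omega$ and $d\in K$. The difference $d(t)=\phi_t(z')-\phi_t(z)\in K\setminus\{0\}$ tends to $0$, because $\omega$ is unordered. But then $|d(t+T)|\ge2|d(t)|$ for large $t$, a contradiction. The reversed inequalities are treated in the same way. \qed

\subsection{Proof of Lemma~\ref{lem:bezout}}
Homogenize the two equilibrium equations at node $i$ with a variable $x_0$:
\[
\delta^1_ix_0x_i=(x_0-x_i-y_i)(B^1x)_i,\qquad
\delta^2_ix_0y_i=(x_0-x_i-y_i)(B^2y)_i .
\]
Row $i$ of each $B^k$ has a nonzero off-diagonal entry. So these are distinct quadrics of rank four, and both are irreducible. Their intersection has pure codimension two, and the degrees of its components sum to at most four. One component is the linear space $x_0=x_i+y_i=0$, which lies at infinity. The two equations therefore define an affine variety of degree at most three, where degree means the sum of the degrees of all irreducible components. By B\'ezout's inequality $\deg(V\cap V')\le\deg V\cdot\deg V'$ \cite{Heintz}, the intersection of these $n$ varieties has degree at most $3^n$. \qed

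\subsection{Proof of Theorem~\ref{thm:all}}
For $z\in\N$, let $m$ be the least upper bound of $\omega(z)$ for $\le_K$. Its coordinates are $\max x_i$ and $\min y_i$ over $\omega(z)$, so $m\in\Oi$. Since $\omega(z)$ is unordered and not a point, $\omega(z)<_Km$. Invariance and strong monotonicity give $\omega(z)\ll_K\phi_t(m)$, and thus $m\ll_K\phi_t(m)$, for $t>0$. So $\phi_t(m)$ increases strictly to an equilibrium $e(z)\gg_K\omega(z)$.

We claim that if $e=e(z)$ lies in $\Oi$, then it is an isolated complex zero of the vector field. First, $s(J(e))\le0$. Otherwise the product of $e-\phi_t(m)$ with a left Perron vector would be positive and eventually increasing, although it tends to zero. If $s(J(e))<0$, the claim is clear. If $s(J(e))=0$, then $J(e)$ has rank $2n-1$. Near $e$, some $2n-1$ of the equilibrium equations then define a holomorphic curve, whose real points form an arc tangent to the Perron vector. Were $e$ not isolated, the last equation would vanish identically on this curve. There would then be an equilibrium $e'$ with $m\ll_Ke'\ll_Ke$, and $\phi_t(m)\le_Ke'$ could not tend to $e$. This proves the claim. (For a related use of analyticity, see \cite{Hirsch99}.)

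Let $z_1<_K\dots<_Kz_N$ lie in $\N$. By Lemma~\ref{lem:limits}, the least upper bound of $\omega(z_j)$ lies below the invariant set $\omega(z_{j+1})$. Hence
\[
\omega(z_j)\ll_Ke(z_j)\le_K\omega(z_{j+1}),\qquad j<N.
\]
The equilibria $e(z_1),\dots,e(z_{N-1})$ are therefore distinct and lie in $\Oi$. Each is a component of the complex zero set, and a further component contains the origin. Lemma~\ref{lem:bezout} gives $N\le3^n$.

Classify the points $z\in\N$ by the size of a largest chain in $\N$ with top element $z$. This partitions $\N$ into at most $3^n$ unordered sets. Two points $w+h\mathbf v$ and $w'+h'\mathbf v$ of an unordered set satisfy $|h-h'|\le\|w-w'\|_\infty$. Each set is thus the graph of a $1$-Lipschitz function on a subset of $\mathbf v^\perp$, and this function extends to all of $\mathbf v^\perp$. \qed

\subsection{Proof of Theorem~\ref{thm:two}}
Write $f=B^1x$ and $g=B^2y$.

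\medskip\noindent\emph{Item 1.}
We embed the limit set in the plane, as in the theory of cyclic feedback systems \cite{MPS}. Use the coordinates $u=(\log x_1,\log x_2,-\log y_2,-\log y_1)$. In them $\Oi$ is convex and $\le_K$ is the usual order. The Jacobian $M$ is a sum of four blocks
\[
\begin{pmatrix}-a&ar\\ b/r&-b\end{pmatrix},\qquad a,b,r>0,
\]
one on each of the index pairs $(1,2)$, $(3,4)$, $(1,4)$ and $(2,3)$. The first two blocks come from transmission between the nodes and have $r=1$. The last two have $(a,b,r)=(f_i,g_i,y_i/x_i)$ for $i=1,2$. Let $u(t)$, $t\ge0$, be a nonconvergent trajectory in $\Oi$, with limit set $\omega$.

\emph{Step 1: $\omega$ contains no equilibrium.}
Delete one index from $M$ to obtain $M'$. Two whole blocks remain, and they have a common null vector $v\gg0$. Then $-M'v$ is nonnegative and nonzero, so the irreducible matrix $-M'$ is a nonsingular $M$-matrix. Write $\det(\lambda I-M)=\lambda^4+c_1\lambda^3+c_2\lambda^2+c_3\lambda+c_4$. Since $c_j$ is the sum of the principal minors of $-M$ of order $j$, we have $c_1,c_2,c_3>0$. By Fischer's inequality for $M$-matrices, each minor of order three is at most one of its diagonal entries times the complementary minor of order two. Hence $c_3<c_1c_2$.

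Suppose $\lambda_1=s(M)\ge0$. Dividing the polynomial by $\lambda-\lambda_1$ leaves $\lambda^3+b_1\lambda^2+b_2\lambda+b_3$, where
\[
b_1=c_1+\lambda_1,\qquad b_2=c_2+\lambda_1b_1,\qquad b_3=c_3+\lambda_1b_2 .
\]
These are positive, and $b_1b_2-b_3=c_1b_2-c_3>0$. So the cubic is Hurwitz. Whatever the sign of $s(M)$, a local center-unstable manifold of an interior equilibrium is therefore a point or a totally ordered arc.

If $\omega$ contained an equilibrium $e$, the trajectory would come arbitrarily close to $e$ and then leave a fixed small ball around it. A limit of the exit points is a point $p\in\omega\setminus\{e\}$ whose backward orbit stays in the ball. Such a point lies on the center-unstable manifold, which is impossible because $\omega$ is unordered.

\emph{Step 2: $\omega$ embeds in the plane.}
Let $d$ be the difference of two solutions in the closure of the trajectory, or the velocity of one such solution. Then $\dot d=\bar M(t)d$, where $\bar M$ has the sign pattern of $M$ and its diagonal entries are at most $-c<0$. Put $C=\{d:(-1)^jd_j\ge0\text{ for all }j\}$. The sign pattern shows that $C$ is backward invariant, and that
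\begin{equation}\label{eq:alt}
d(t_1)\in\pm C\quad\Longrightarrow\quad\|d(t)\|_1\le e^{-c(t-t_0)}\|d(t_0)\|_1\quad\text{for }t_0\le t\le t_1 .
\end{equation}
Let $\Pi u=(u_1,u_2)$. If $\Pi d=0$, then $d\in\pm C$ or $\pm d\ge0$. For solutions in $\omega$ and $d\ne0$, the first case contradicts boundedness as $t_0\to-\infty$, and the second produces ordered points in $\omega$. Thus $\Pi$ is injective on $\omega$, and the projected vector field on $\Pi\omega$ is continuous and nowhere zero. Extend it continuously to the plane. By the Poincar\'e--Bendixson theorem for continuous fields \cite[Chapter~VII]{Hartman}, $\omega(p)$ is a periodic orbit for every $p\in\omega$.

\emph{Step 3: $\omega$ is a periodic orbit.}
Suppose first that $\Pi u(t_k)=\Pi p_k$ for some $p_k\in\omega$ and $t_k\to\infty$. By Lemma~\ref{lem:limits}, $u(t_k)$ and $p_k$ are not related by $<_K$, so their difference lies in $\pm C$. Let $p$ be a limit point of $\phi_{-t_k}(p_k)$. By \eqref{eq:alt}, $u(t)-\phi_t(p)\to0$. Hence $\omega=\omega(p)$ is a periodic orbit.

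Otherwise $\Pi u(t)\notin\Pi\omega$ for large $t$. Take a periodic orbit $\Gamma\subset\omega$, and suppose that there is $q\in\omega\setminus\Gamma$. Eventually $\Pi u(t)$ stays on one side of the Jordan curve $\Pi\Gamma$, so $\Pi(\omega\setminus\Gamma)$ lies on that side. Fix a short segment $S$ transverse to $\Pi\Gamma$. Since $\omega$ is connected, $\omega\setminus\Gamma$ has orbits passing arbitrarily close to $\Gamma$. Project such an orbit from $S$ to its first return, and close the arc along $S$ if necessary. This gives a Jordan curve that separates $\Pi\Gamma$ from $\Pi q$.

The curve $\Pi u(t)$ must cross this Jordan curve infinitely often in both directions, and for large $t$ it can do so only through $S$. At those times $u(t)$ is close to the point of $\Gamma$ above $S$, because $\Pi$ is injective on $\omega$. All late crossings thus have the same direction, a contradiction. So $\omega=\Gamma$.

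\medskip\noindent\emph{Item 2.}
We show that the flow contracts three-dimensional volumes in a suitable norm, and then exclude periodic orbits.

\emph{Step 1: contraction.}
Write a tangent vector in the original coordinates as $(f_1p_1,f_2p_2,g_1q_1,g_2q_2)$. In what follows, $\{i,j\}=\{1,2\}$. Homogeneity gives
$\dot f_i=-\delta^1f_i+\beta^1_{ii}s_if_i+\beta^1_{ij}s_jf_j$, and similarly for $g_i$. The variational equation therefore becomes
\begin{align*}
\dot p_i&=-f_ip_i-g_iq_i+k_i(s_ip_j-s_jp_i),& k_i&=\beta^1_{ij}f_j/f_i,\\
\dot q_i&=-f_ip_i-g_iq_i+l_i(s_iq_j-s_jq_i),& l_i&=\beta^2_{ij}g_j/g_i .
\end{align*}
Call its matrix $H$. For three solutions $v^1,v^2,v^3$, let $(a_1,a_2,b_1,b_2)$ be the covector $\det(\cdot,v^1,v^2,v^3)$. It evolves with the matrix $(\operatorname{tr}H)I-H^\top$. That is,
\begin{align*}
\dot a_i&=-\big(g_i+f_j+g_j+(k_j+l_j)s_i+l_is_j\big)a_i+f_ib_i-k_js_ja_j,\\
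\dot b_i&=-\big(f_i+f_j+g_j+(k_j+l_j)s_i+k_is_j\big)b_i+g_ia_i-l_js_jb_j .
\end{align*}
Put $\Psi_i=(|a_i|+|b_i|)/s_j$ and $\chi_j=(\delta^1x_j+\delta^2y_j)/s_j>0$. Since $\dot s_j/s_j=\chi_j-f_j-g_j$, we obtain, for almost every $t$,
\[
\dot\Psi_i\le(k_j+l_j)s_i(\Psi_j-\Psi_i)-\chi_j\Psi_i .
\]
Thus $\Psi=\max(\Psi_1,\Psi_2)$ is a norm on tangent $3$-vectors, depending continuously on the point of $\Oi$, and
\begin{equation}\label{eq:contract}
\dot\Psi\le-\min(\chi_1,\chi_2)\,\Psi .
\end{equation}

\emph{Step 2: no periodic orbit.}
We use the spanning surface argument of Li and Muldowney \cite{LM}, one dimension higher. Suppose that $\Gamma$ is a periodic orbit of period $T$. Its monodromy matrix maps $K\setminus\{0\}$ into $\inter K$. Since $\Gamma$ is unordered, its tangent is not the Perron vector, so the Perron multiplier exceeds $1$. By \eqref{eq:contract}, any three multipliers have a product of modulus less than $1$. The two remaining nontrivial multipliers therefore lie inside the unit circle.

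So $\Gamma$ has a local unstable manifold $W\subset\phi_T(W)$ that is a compact annulus, with fibers tangent to the Perron directions. Every point of $W\setminus\Gamma$ lies strictly above or strictly below a point of $\Gamma$. By Lemma~\ref{lem:limits}, its orbit enters one of the sets
\[
U_+=\{z\in\Oi:z\gg_K\Gamma\},\qquad U_-=\{z\in\Oi:z\ll_K\Gamma\}.
\]
These sets are disjoint, open, convex and forward invariant, and their closures miss $\Gamma$. Let $F$ be the closure of $\phi_T(W)\setminus W$. By compactness, $\phi_{mT}(F)\subset U_+\cup U_-$ for all integers $m$ from some $m_0$ on. Hence some neighborhood $O\subset\Oi$ of $\Gamma$ misses $U_\pm$ and every $\phi_{mT}(F)$ with $m\ge0$.

Close the annulus $\phi_{m_0T}(W)$ by two cones lying in $U_+\cup U_-$. The resulting $2$-cycle bounds a compact piecewise smooth $3$-chain $Z$ in the convex set $\Oi$. Inside $O$, every cycle $\phi_{mT}(\partial Z)$ coincides with $W$. Take a smooth $2$-form $\vartheta$ with compact support in $O$ and $\int_W\vartheta=1$. Stokes' theorem gives
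\[
1=\int_Z\phi_{mT}^*\,d\vartheta\qquad\text{for all }m\ge0 .
\]
By \eqref{eq:contract}, the integrands are uniformly bounded. They also tend to zero pointwise. Indeed, an orbit either eventually avoids the support of $\vartheta$ or returns to it at arbitrarily large times, and in the latter case $\Psi\to0$. Dominated convergence gives a contradiction. Item~1 now shows that every trajectory converges. \qed

\section{A pulse construction and the proof of Theorem~\ref{thm:chaos}}
We first prove that a five-dimensional piecewise linear system is chaotic, and that it stays chaotic under small continuous perturbations. We then obtain such a perturbation as the restriction of \eqref{eq:model} to an invariant manifold.

\subsection{Background on slow manifolds}
We use Fenichel's theorem \cite{F71,F79} in the following form.

\begin{lemma}\label{lem:fenichel}
Consider $\dot u=F(u,v,\mu)$, $\mu^k\dot v=G(u,v,\mu)$, with $F,G$ smooth and $k$ a positive integer. Suppose that $v_0$ is smooth near a compact box, with $G(u,v_0(u),0)=0$ and $\partial_vG(u,v_0(u),0)$ Hurwitz. Then, for small $\mu>0$, there is a locally invariant, normally attracting graph $v=v_\mu(u)$ over the box. The function $v_\mu(u)$ has any prescribed finite smoothness in $(u,\mu)$, up to $\mu=0$, where it equals $v_0(u)$. For fixed $\mu$, the graph persists and varies continuously in $C^1$ under small $C^1$ perturbations of the vector field.
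\end{lemma}

\subsection{An auxiliary system}
Put $a=\cos72^\circ$, $a'=\cos36^\circ$, $\nu=\sin72^\circ$ and $\theta=a/a'$. Note that $2a<a'<1$. Define $A$ on $\R^5$ by $(Au)_j=u_{j-1}$, with indices modulo $5$, and let $b=e_4+\theta e_5$. Consider
\begin{equation}\label{eq:aux}
\dot u=Au+L(u_2-1)^+b+r(u).
\end{equation}
The eigenvalues of $A$ are the fifth roots of unity, so $A$ is hyperbolic. Let $\mathcal G(t)$ be the exponentially decaying Green's matrix of $\dot u=Au$, and put $g(t)=e_2^\top\mathcal G(t)b$.

\begin{lemma}\label{lem:green}
The function $g$ is $C^1$ and is smooth on each side of $0$. It attains its maximum only at $0$, where $g(0)>0$ and $g''(0\pm)<0$. The functions $g,g',g''$ are $O(e^{-a't})$ as $t\to\infty$ and $O(e^{-a|t|})$ as $t\to-\infty$. For some $C_0>0$ and $\varphi$,
\[
g'(-t)=C_0e^{-at}\cos(\nu t+\varphi)+O(e^{-t})\qquad(t\to\infty).
\]
\end{lemma}

\begin{proof}
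We have $e_2^\top(\lambda I-A)^{-1}b=(\lambda+\theta\lambda^2)/(\lambda^5-1)$. For $t>0$, $g(t)$ is thus the sum of $\frac15(\lambda^2+\theta\lambda^3)e^{\lambda t}$ over the two stable roots. For $t<0$, it is minus the sum over the other three. Since $e_2^\top b=e_2^\top Ab=0$ and $e_2^\top A^2b=\theta$, the function $g$ is $C^1$ and $g''(0+)-g''(0-)=\theta$. Also
\[
g(0)=\tfrac25a(1+\theta),\qquad g'(0)=\tfrac25(a-\theta a')=0 .
\]
For $t>0$ we have $g''+2a'g'+g=0$. Hence $g''(0\pm)<0$. Moreover $g^2+g'^2$ is strictly decreasing for $t>0$, so $g(t)<g(0)$ there.

For negative arguments, put $c=\sin36^\circ/\sqrt5<a$ and
\[
h(t):=\frac{5g(-t)}{1+\theta}=-e^{-t}+2e^{-at}(a'\cos\nu t-c\sin\nu t),\qquad t\ge0 .
\]
Then $h(0)=2a$, $h'(0)=0$ and $h''+2ah'+h<0$. On $(0,\pi/\nu]$, variation of constants shows that $h$ lies strictly below the unforced solution with the same initial data, which is at most $2a$. On $[\pi/\nu,3\pi/(2\nu)]$ the cosine is nonpositive, so $h<2c<2a$. For larger $t$, we have $h<2e^{-3\pi a/(2\nu)}<\frac12<2a$. The asymptotic statements follow from the formulas for $g$.
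\end{proof}

Formally, $\mathcal G(t)b/g(0)$ is a homoclinic orbit of \eqref{eq:aux} for $r=0$ and $L=\infty$: it touches $u_2=1$ once and receives an impulse there. Its oscillating tail suggests Shil'nikov's mechanism for chaos \cite{Shil}, which was applied to piecewise linear systems in \cite{ACT}. We construct the required solutions directly.

\begin{lemma}\label{lem:pulse}
There are $L,R,r_0,\kappa>0$, $\ell\in(0,1)$ and $T>20$ with the following property. Put $I_0=[T,T+\pi/\nu]$ and $I_1=I_0+2\pi/\nu$. Let $r$ be continuous, with $|r(u)|\le r_0$ for $|u|\le R$. For every $\sigma\in\{0,1\}^{\mathbb Z}$, there are a solution of \eqref{eq:aux} on $\R$ with $|u|\le R$ and times $t_k$, with $t_0=0$ and $t_{k+1}-t_k\in I_{\sigma_k}$, such that
\begin{equation}\label{eq:peaks}
u_2(t_k)\ge1-2\kappa,\qquad u_2(t)\le1-3\kappa\quad\text{if }|t-t_k|>\ell\text{ for all }k .
\end{equation}
If $\sigma$ is periodic, the solution can be chosen periodic.
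\end{lemma}

\begin{proof}
Rescaling $L$ and $b$, we may assume $g(0)=1$. Choose $\ell\in(0,1)$ and $c_0>0$ with $g''\le-2c_0$ for $0<|t|\le2\ell$. Choose $\kappa\in(0,\frac1{10})$ with $g\le1-5\kappa$ for $|t|\ge\ell/2$. We will next choose $T$ large with $\cos(\nu T+\varphi)=1$, then $d\in(0,\ell/2)$ small, and finally $L\ge1/d$ large and $r_0\le1$ small.

\emph{The unknowns.} For each $k\in\mathbb Z$, take
\begin{itemize}
\item a gap $T_k\in I_{\sigma_k}$ and a mass $J_k\in[1-\kappa,1+\kappa]$;
\item a probability density $\psi_k\le2L$ supported in $[-d,d]$;
\item a measurable function $\varrho_k:[0,1]\to\R^5$ with $|\varrho_k|\le r_0$.
\end{itemize}
Give the functions the weak-$*$ topology of $L^\infty$. With the product topology, these data form a nonempty compact convex metrizable set $\mathcal X$. Put $t_0=0$ and $t_{k+1}=t_k+T_k$, and let $\varrho(t_k+sT_k)=\varrho_k(s)$ for $0\le s<1$. Define
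\[
\psi(t)=\sum_kJ_k\psi_k(t-t_k),\qquad u=\mathcal G*(\psi b+\varrho),\qquad w=g*\psi .
\]
Then $\dot u=Au+\psi b+\varrho$ and $|u_2-w|=O(r_0)$. The functions $u$ and $w'$ are bounded independently of $T,d,L,r_0$; let $R$ bound $|u|$. For fixed $L$, the functions $u$ and $w$ are uniformly Lipschitz. They depend continuously on the data, locally uniformly in $t$.

\emph{Choice of $T$ and $d$.} Let $W_k=[t_k-\ell,t_k+\ell]$. At any time, the pulses other than a nearest one contribute $O(e^{-aT/2})$ to $w$, $w'$ and $w''$. For large $T$ we thus have $w''\le-c_0$ on each $W_k$, and $w\le1-\frac72\kappa$ outside these windows. Since $g'(0)=0$, $g'$ is Lipschitz and $2a<a'<1$, Lemma~\ref{lem:green} also gives
\[
w'(t_k)=J_{k+1}C_0e^{-aT_k}\cos(\nu T_k+\varphi)+O(e^{-2aT})+O(d).
\]
Take $T$ large and then $d$ small. Then $w$ has a unique maximum point $t_k+m_k$ in $W_k$, and $|m_k|<\ell/2$. Both $w(t_k)$ and $w(t_k+m_k)$ lie within $\kappa/2$ of $J_k$. Finally, $m_k$ has the sign of $w'(t_k)$, so
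\begin{equation}\label{eq:signs}
m_k>0\ \text{ if }T_k=\min I_{\sigma_k},\qquad m_k<0\ \text{ if }T_k=\max I_{\sigma_k}.
\end{equation}

\emph{Choice of $L$ and $r_0$.} Define $h_k$ by $L\int_{W_k}(u_2-h_k)^+dt=J_k$. The bound on $w'$ gives
\[
|h_k-w(t_k+m_k)|=O(L^{-1/2}+r_0).
\]
For $L$ large and $r_0$ small, \eqref{eq:peaks} holds, $|h_k-J_k|<\kappa$, and $u_2-h_k\le1$ on $W_k$. Because $w''\le-c_0$, we can also ensure that $\{t\in W_k:u_2(t)>h_k\}$ lies within distance $d$ of $t_k+m_k$. All these choices are uniform in the data and in $\sigma$.

\emph{The fixed point.} Map $\mathcal X$ to itself as follows. Replace $T_k$ by $T_k+m_k$ and $J_k$ by $J_k+1-h_k$, each projected to the nearest point of its allowed interval. Replace $\psi_k$ and $\varrho_k$ by
\[
s\mapsto\frac{L}{J_k}\big(u_2(t_k+m_k+s)-h_k\big)^+\quad(|s|\le d),\qquad
s\mapsto r\big(u(t_k+sT_k)\big).
\]
The numbers $m_k$ and $h_k$ are uniquely determined and depend continuously on the data, so this map is continuous. By the Schauder--Tychonoff theorem it has a fixed point.

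By \eqref{eq:signs} and $|h_k-J_k|<\kappa$, neither $T_k$ nor $J_k$ is an endpoint of its interval at the fixed point. Hence $m_k=0$ and $h_k=1$ for all $k$. It follows that $\psi=L(u_2-1)^+$ on the windows, and both sides vanish elsewhere. Also $\varrho=r(u)$. So $u$ solves \eqref{eq:aux}. If $\sigma$ is periodic, apply the same argument to the closed convex set of data with the same period in $k$, which the map preserves.
\end{proof}

\begin{corollary}\label{cor:entropy}
For each such $r$, the closure of the union of these orbits is a compact invariant set with positive topological entropy. It contains infinitely many periodic orbits, and uncountably many trajectories that approach neither an equilibrium nor a periodic orbit.
\end{corollary}

\begin{proof}
Suppose that two of the solutions, possibly shifted in time, have second coordinates differing by less than $\kappa$ on an interval. By \eqref{eq:peaks}, each pulse time $t_k$ of the first in this interval is within $\ell$ of a pulse time of the second. All gaps lie in $[T,T+3\pi/\nu]$ and $T>20$, so consecutive pulses are matched with consecutive pulses. As $\operatorname{dist}(I_0,I_1)=\pi/\nu>2\ell$, the corresponding symbols agree.

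There are thus $2^N$ orbits that are $\kappa$-separated on $[0,N\max I_1]$, and the entropy is at least $\log2/\max I_1$. Sequences that are not shifts of one another give distinct orbits. Finally, if $u$ approaches an equilibrium or a periodic orbit, then $u(t+P)-u(t)\to0$ for some $P>2\ell$. This forces $\sigma$ to be eventually periodic, and uncountably many sequences are not.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chaos}}
Let $P,Q$ be positive matrices with row sums one, and let $\alpha_i,\gamma_i>0$. Put $s_i^*=(1+\alpha_i+\gamma_i)^{-1}$, $x_i^*=\alpha_is_i^*$, $y_i^*=\gamma_is_i^*$ and
\[
\beta^1_{ij}=\frac{\delta^1_ix_i^*P_{ij}}{s_i^*x_j^*},\qquad
\beta^2_{ij}=\frac{\delta^2_iy_i^*Q_{ij}}{s_i^*y_j^*}.
\]
In the coordinates $x_i=x_i^*(1+\xi_i)$, $y_i=y_i^*(1+\eta_i)$, system \eqref{eq:model} reads
\begin{equation}\label{eq:normal}
\begin{aligned}
\dot\xi_i&=\delta^1_i\big[(P\xi)_i-\xi_i-(\alpha_i\xi_i+\gamma_i\eta_i)(1+(P\xi)_i)\big],\\
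\dot\eta_i&=\delta^2_i\big[(Q\eta)_i-\eta_i-(\alpha_i\xi_i+\gamma_i\eta_i)(1+(Q\eta)_i)\big].
\end{aligned}
\end{equation}
The set $\Oi$ is given by $\xi_i,\eta_i>-1$ and $\alpha_i\xi_i+\gamma_i\eta_i<1$.

Equation \eqref{eq:normal} still makes sense when some of $\alpha_i,\gamma_i,P_{ij},Q_{ij}$ vanish. It suffices to find such a system that has the required dynamics in a compact part of this region, persistently under small $C^1$ perturbations. Indeed, we can then make all these coefficients positive without changing $D^1,D^2$ or the row sums. This gives a bivirus system with positive $B^1,B^2$. With the coordinates now held fixed, all nearby bivirus systems are small perturbations of it.

In the three families below, $\mu>0$ is small. Unlisted $\alpha_i,\gamma_i$ and unlisted off-diagonal entries of $P,Q$ are zero, and the diagonals make the row sums one. Each node $j$ beyond those listed has $P_{j1}=Q_{j1}=1$. Its recovery rates are $1/\mu$ in the first family and $1$ in the others. Such a node has no effect on the other nodes and adds two stable fast variables, which we include in Lemma~\ref{lem:fenichel} without further mention. All $O(\mu)$ terms are smooth in $\mu$ and in the rescaled variables. For small $\mu$, the invariant sets obtained satisfy the inequalities defining $\Oi$.

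\medskip\noindent\emph{Item 1 for $n\ge3$.}
Take $L$ from Lemma~\ref{lem:pulse}, let $\varepsilon>0$ and $m=L\varepsilon$, and set
\begin{gather*}
(\delta^1_1,\delta^1_2,\delta^1_3)=(\mu^{-1},\mu,\mu),\qquad
(\delta^2_1,\delta^2_2,\delta^2_3)=(\mu,\mu^{-3},\mu^{-2}),\\
\alpha_2=\alpha_3=\gamma_1=1,\qquad\gamma_2=\varepsilon\mu^2,\qquad P_{21}=P_{32}=1,\\
Q_{12}=\theta m\mu,\qquad Q_{13}=1-\theta m\mu,\qquad Q_{21}=\mu^2,\qquad Q_{32}=m\mu^3 .
\end{gather*}
Substitute $\xi_j=-\mu^ju_j$ for $j\le3$, and $(\eta_1,\eta_2,\eta_3)=(\mu^2u_5,v,\mu u_4)$. Then \eqref{eq:normal} becomes
\begin{equation}\label{eq:fastslow}
\dot u=Au+L\varepsilon vb+O(\mu),\qquad
\mu\dot v=-v+(u_2-\varepsilon v)(1+v)+O(\mu).
\end{equation}
At $\mu=0$, the fast equation has a unique zero $v_0(u)>-1$, determined by $u_2=\varepsilon v_0+v_0/(1+v_0)$. Its $v$-derivative there is $-\varepsilon(1+v_0)-(1+v_0)^{-1}<0$. The positive number $V=\varepsilon(1+v_0)$ satisfies $V-\varepsilon/V=u_2-1+\varepsilon$. Solving this quadratic gives
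\[
|\varepsilon v_0(u)-(u_2-1)^+|\le\sqrt\varepsilon+\varepsilon .
\]
Choose $\varepsilon$ small and then $\mu$ small. On the graph given by Lemma~\ref{lem:fenichel}, the system is \eqref{eq:aux} with $|r|\le r_0/2$ for $|u|\le R$. After a small $C^1$ perturbation, the same holds with $|r|\le r_0$. Corollary~\ref{cor:entropy} applies.

\medskip\noindent\emph{Item 1 for $n\ge4$ and $D^1=D^2=I$.}
With $m$ as before, set
\begin{gather*}
\alpha_3=\mu^5,\quad\alpha_4=\gamma_1=1,\quad\gamma_4=\varepsilon\mu^2,\quad
P_{21}=P_{32}=\mu^5,\quad P_{42}=1,\\
Q_{12}=1,\quad Q_{23}=2\mu^5,\quad Q_{24}=2\theta m\mu^9,\quad Q_{34}=m\mu^8,\quad Q_{41}=\mu^2/2 .
\end{gather*}
Substitute $\xi_j=-\mu^ju_j$ for $j\le3$, $\xi_4=-\mu^2v_2$, and
\[
(\eta_1,\eta_2,\eta_3,\eta_4)=(\mu^5v_1,\,2\mu^5u_5,\,\mu^4u_4,\,v).
\]
In the time $\mu^4t$, and up to terms $O(\mu)$ on the right, we get
\begin{gather*}
u_1'=v_1,\quad u_2'=u_1,\quad u_3'=u_2,\quad u_4'=u_3+mv,\quad u_5'=u_4+\theta mv,\\
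\mu^4v_1'=2(u_5-v_1),\quad \mu^4v_2'=u_2+\varepsilon v-2v_2,\quad
\mu^2v'=-v/2+(v_2-\varepsilon v)(1+v).
\end{gather*}
Apply Lemma~\ref{lem:fenichel} in the time $\mu^2t$, with $(u,v)$ as the slow variables. It gives $v_1=u_5+O(\mu)$ and $v_2=(u_2+\varepsilon v)/2+O(\mu)$. What remains is \eqref{eq:fastslow}, with $2\mu^2v'$ in place of $\mu\dot v$. We conclude as before.

\medskip\noindent\emph{Item 2.}
Let $D^1=D^2=I$, let $L$ now be a parameter near $2$, and set
\[
\alpha_3=\mu/2,\quad\gamma_1=1,\quad P_{21}=8L\mu^2,\quad P_{32}=\mu/2,\quad Q_{12}=1,\quad Q_{23}=\mu .
\]
Substitute $(\xi_1,\xi_2,\xi_3)=(e^{u_1}-1,\mu u_2,\mu u_3)$ and $(\eta_1,\eta_2,\eta_3)=-\mu(v,u_5,u_4)$. In the time $\mu t$, and up to terms $O(\mu)$ on the right, we get
\begin{gather*}
u_1'=v,\quad u_2'=8L(e^{u_1}-1),\quad u_3'=\tfrac12u_2-u_3,\\
u_4'=\tfrac12u_3,\quad u_5'=u_4-u_5,\quad\mu v'=u_5-2v .
\end{gather*}
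At $\mu=0$, the slow system is equivalent to
\[
u_1^{(5)}+2u_1^{(4)}+u_1'''=L(e^{u_1}-1).
\]
Its characteristic polynomial at zero is $p(\lambda)=\lambda^3(\lambda+1)^2-L$. For $L=2$ this equals $(\lambda^2+1)(\lambda^3+2\lambda^2-2)$. The cubic has a positive root. Its other two roots have negative sum and positive product, so they are stable. Since $p'(i)=2-8i$ has positive real part, the roots $\pm i$ cross to the right as $L$ increases.

At $L=2$ we have $p(0)=-2$ and $p(2i)=30+24i$. The standard formula \cite[Chapter~5]{Kuz} for the cubic coefficient of the Hopf normal form gives
\[
c_1=\frac{L}{2p'(i)}\Big(1+\frac{2L}{p(0)}+\frac{L}{p(2i)}\Big)
=\frac1{2-8i}\Big(-1+\frac1{15+12i}\Big),\qquad\operatorname{Re}c_1=-\frac1{41}.
\]
The bifurcation is therefore supercritical. For $L$ slightly above $2$, the slow system has a hyperbolic periodic orbit with exactly one unstable multiplier. By Lemma~\ref{lem:fenichel}, so does \eqref{eq:normal} for small $\mu$. This orbit persists under small $C^1$ perturbations, and its stable manifold has dimension $2n-1$. \qed

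\begin{thebibliography}{99}\small
\bibitem{AY} B.~D.~O. Anderson and M.~Ye, \emph{Equilibria analysis of a networked bivirus epidemic model using Poincar\'e--Hopf and manifold theory}, SIAM J. Appl. Dyn. Syst., 22 (2023); arXiv:2210.11044.
\bibitem{ACT} A.~Arneodo, P.~Coullet, and C.~Tresser, \emph{Oscillators with chaotic behavior: An illustration of a theorem by Shil'nikov}, J. Stat. Phys., 27 (1982), pp.~171--182.
\bibitem{Doshi} V.~Doshi, S.~Mallick, and D.~Y. Eun, \emph{Convergence of bi-virus epidemic models with non-linear rates on networks: A monotone dynamical systems approach}, IEEE/ACM Trans. Netw., 31 (2023); arXiv:2210.05083.
\bibitem{EHS} G.~A. Enciso, M.~W. Hirsch, and H.~L. Smith, \emph{Prevalent behavior of strongly order preserving semiflows}, J. Dynam. Differential Equations, 20 (2008), pp.~115--132.
\bibitem{F71} N.~Fenichel, \emph{Persistence and smoothness of invariant manifolds for flows}, Indiana Univ. Math. J., 21 (1971), pp.~193--226.
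\bibitem{F79} N.~Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations, 31 (1979), pp.~53--98.
\bibitem{GYA} S.~Gracy, M.~Ye, and B.~D.~O. Anderson, \emph{On a class of decentralized feedback controllers for the networked bivirus SIS model}, arXiv:2609.36799, 2026.
\bibitem{Hartman} P.~Hartman, \emph{Ordinary Differential Equations}, 2nd ed., SIAM, 2002.
\bibitem{Heintz} J.~Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci., 24 (1983), pp.~239--277.
\bibitem{Hirsch85} M.~W. Hirsch, \emph{Systems of differential equations that are competitive or cooperative. II: Convergence almost everywhere}, SIAM J. Math. Anal., 16 (1985), pp.~423--439.
\bibitem{Hirsch99} M.~W. Hirsch, \emph{Chain transitive sets for smooth strongly monotone dynamical systems}, Dynam. Contin. Discrete Impuls. Systems, 5 (1999); arXiv:1204.1703.
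\bibitem{Kuz} Yu.~A. Kuznetsov, \emph{Elements of Applied Bifurcation Theory}, 3rd ed., Springer, 2004.
\bibitem{LY} A.~Lajmanovich and J.~A. Yorke, \emph{A deterministic model for gonorrhea in a nonhomogeneous population}, Math. Biosci., 28 (1976), pp.~221--236.
\bibitem{LM} Y.~Li and J.~S. Muldowney, \emph{On Bendixson's criterion}, J. Differential Equations, 106 (1993), pp.~27--39.
\bibitem{Liu} J.~Liu, P.~E. Par\'e, A.~Nedi\'c, C.~Y. Tang, C.~L. Beck, and T.~Ba\c{s}ar, \emph{Analysis and control of a continuous-time bi-virus model}, IEEE Trans. Automat. Control, 64 (2019), pp.~4891--4906.
\bibitem{MPS} J.~Mallet-Paret and H.~L. Smith, \emph{The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems}, J. Dynam. Differential Equations, 2 (1990), pp.~367--421.
\bibitem{SS} F.~D. Sahneh and C.~Scoglio, \emph{Competitive epidemic spreading over arbitrary multilayer networks}, Phys. Rev. E, 89 (2014), 062817.
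\bibitem{Santos} A.~Santos, J.~M.~F. Moura, and J.~M.~F. Xavier, \emph{Bi-virus SIS epidemics over networks: Qualitative analysis}, IEEE Trans. Netw. Sci. Eng., 2 (2015), pp.~17--29.
\bibitem{Shil} L.~P. Shil'nikov, \emph{A contribution to the problem of the structure of an extended neighborhood of a rough equilibrium state of saddle-focus type}, Math. USSR-Sb., 10 (1970), pp.~91--102.
\bibitem{Smale} S.~Smale, \emph{On the differential equations of species in competition}, J. Math. Biol., 3 (1976), pp.~5--7.
\bibitem{Smith} H.~L. Smith, \emph{Monotone Dynamical Systems}, American Mathematical Society, 1995.
\bibitem{ST} H.~L. Smith and H.~R. Thieme, \emph{Convergence for strongly order-preserving semiflows}, SIAM J. Math. Anal., 22 (1991), pp.~1081--1101.
\bibitem{Takac} P.~Tak\'a\v{c}, \emph{Domains of attraction of generic $\omega$-limit sets for strongly monotone semiflows}, Z. Anal. Anwendungen, 10 (1991), pp.~275--317.
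\bibitem{YAL} M.~Ye, B.~D.~O. Anderson, and J.~Liu, \emph{Convergence and equilibria analysis of a networked bivirus epidemic model}, SIAM J. Control Optim., 60 (2022), pp.~S323--S346; arXiv:2111.07507.
\end{thebibliography}

\end{document}
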